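\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{A parallelogram proof of the scaling inequality\\ in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee proved the relation $\chi=2\xi-1$ between the fluctuation and transversal exponents of first-passage percolation on $\Z^d$, assuming that they exist in a strong sense. Auffinger and Damron simplified the hard inequality, $\chi\le2\xi-1$ for $\chi>0$, and extended it to general weights. Both proofs rest on Alexander's subadditive approximation theorem. We give a short, self-contained proof of the Auffinger--Damron theorem that needs neither Alexander's theorem nor any rerouting of geodesics. It compares the two routes around a deterministic parallelogram.
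\end{abstract}

\section{Introduction}

Let $d\ge2$, and give the nearest-neighbor edges of $\Z^d$ independent nonnegative weights with a common law $\mu$. The \emph{passage time} $\tau(x,y)$ between $x,y\in\Z^d$ is the infimum of the total weights of the lattice paths joining them. A path attaining it is a \emph{geodesic}. As in \cite{AD}, we suppose that the mass of $\mu$ at the bottom of its support is less than the bond percolation threshold $p_c(d)$. We need this only so that geodesics exist almost surely. See \cite{ADH,Kesten86} for background.

One expects $\tau(0,v)$ to fluctuate on a scale $|v|^\chi$, and its geodesics to stray from the segment $[0,v]$ on a scale $|v|^\xi$. In every dimension, the two exponents should satisfy
\begin{equation}\label{KPZ}
\chi=2\xi-1 .
\end{equation}
Newman and Piza \cite{NP} proved a version of $\chi\ge2\xi-1$. Chatterjee \cite{Ch} proved \eqref{KPZ} for ``nearly Gamma'' weights, provided the exponents exist in the sense recalled in Section~\ref{sec:results}. Auffinger and Damron \cite{AD} then found a simpler proof of $\chi\le2\xi-1$ for $\chi>0$, without that restriction on the weights. Theirs is the simplest earlier proof we know. They adapted it to directed polymers in \cite{AD2}, and the relation is surveyed in \cite{ADH,Damron}. For rotationally invariant models, see Basu, Sidoravicius and Sly \cite{BSS}.

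The argument of \cite{AD} compares two parallel geodesics by joining the endpoints of each to points on the other. Those points are random, so the mean passage time must be controlled for all the vectors that might occur. This control comes from Alexander's theorem \cite{Alexander97}, in the form derived in \cite[Section~4]{Ch}. Its proof involves skeletons of paths, an inequality of BK type and a general approximation theory for subadditive functions.

Our purpose is to remove both the rerouting and Alexander's theorem. We let two routes around a \emph{deterministic} parallelogram compete. Since we choose its sides, we need only one vector with small mean passage time \emph{near} each of two prescribed points. Such vectors can be found by repeatedly cutting geodesics in half. The maximal inequality and the variance comparison lemma of \cite{AD} also disappear, as does the appeal to Kesten's bound $\chi\le1/2$ \cite{Kesten93}. The only facts about the model that we quote are the existence of geodesics and the elementary properties of the time constant.

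Several ingredients come from earlier work. Letting two routes of equal mean compete is an idea we know from Lalley's conditional proof that the limit shape is strictly convex \cite{Lalley}. The comparison of passage times in disjoint cylinders is due to Licea, Newman and Piza \cite{LNP} and was used in \cite{Wuthrich,Johansson,AD}; Proposition~\ref{prop:lower} is a first-moment form of the lower bound in \cite{AD}. The direction in Lemma~\ref{lem:direction} is Chatterjee's \cite[Proposition~5.1]{Ch}, and the intermediate scale $n^\beta$ appears in both \cite{Ch} and \cite{AD}. Cutting geodesics to obtain approximate superadditivity is also a familiar device; see \cite{HN,Tessera}. What we add is the telescoping parallelogram argument for the scaling inequality, and the observation that it requires only the elementary Lemma~\ref{lem:halving}.

\subsection{Outline of the paper}

Section~\ref{sec:results} contains the theorem and a sketch of the argument. Section~\ref{sec:ext} records a directional variant. The full proof is in Section~\ref{sec:proof}.

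\section{Results}\label{sec:results}

Write $|\cdot|$ for the Euclidean norm and $h(v)=\E\tau(0,v)$. Let $D(0,v)$ be the largest distance from $[0,v]$ of a point on any geodesic from $0$ to $v$. Following \cite{AD}, the model has \emph{global exponents in the sense of Chatterjee} if there are real numbers $\chi_a,\chi_b,\xi_a,\xi_b$ with the two properties below, where $v$ ranges over $\Z^d\setminus\{0\}$.
\begin{enumerate}
\item[(1)] Whenever $\chi'>\chi_a$ and $\xi'>\xi_a$, some $\alpha>0$ satisfies
\begin{equation}\label{above}
\sup_v\E\exp\Bigl(\alpha\frac{|\tau(0,v)-h(v)|}{|v|^{\chi'}}\Bigr)<\infty,
\qquad
\sup_v\E\exp\Bigl(\alpha\frac{D(0,v)}{|v|^{\xi'}}\Bigr)<\infty .
\end{equation}
\item[(2)] Whenever $\chi''<\chi_b$ and $\xi''<\xi_b$,
\begin{equation}\label{below}
\inf_v\frac{\Var\tau(0,v)}{|v|^{2\chi''}}>0,
\qquad
\inf_v\frac{\E D(0,v)}{|v|^{\xi''}}>0 .
\end{equation}
\end{enumerate}

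\begin{remark}
Necessarily $\xi_a\ge0$, because the first step of any path from $0$ to $n(e_1+e_2)$ ends at distance at least $1/\sqrt2$ from the segment joining these points.
\end{remark}

We prove the main result of \cite{AD}, which is Theorem~2.1 there.

\begin{theorem}\label{thm:main}
If the model has global exponents in the sense of Chatterjee, with $\chi:=\chi_a=\chi_b>0$, then
\[
\chi\le2\xi_a-1 .
\]
\end{theorem}

\begin{remark}
When also $\xi_a=\xi_b$, the identity \eqref{KPZ} is obtained in \cite{AD} by combining this theorem with two arguments quoted from \cite{Ch}: the inequality $\chi_a\ge2\xi_b-1$ and the case $\chi=0$. That deduction is unchanged. We neither use nor reprove those two arguments.
\end{remark}

\subsection{Sketch of the proof}

In this sketch $\xi=\xi_a<1$, and we ignore arbitrarily small powers of $n$. Take a long vector $v$ of length about $n$ and a shorter vector $p$ of length about $m=n^\beta$, where $\xi<\beta<1$. One can travel from $0$ to $v+p$ through $v$ or through $p$, as in Figure~\ref{fig}. Both routes have mean $h(v)+h(p)$. If the long sides are more than $n^\xi$ apart, their passage times are nearly independent and differ by about $n^\chi$. The short sides fluctuate only by $m^\chi\ll n^\chi$. Taking the faster route therefore gives
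\[
h(v+p)\le h(v)+h(p)-n^\chi .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0)--(8,0)--(10.4,1.1);
\draw[thick,dashed] (0,0)--(2.4,1.1)--(10.4,1.1);
\fill (0,0) circle (2pt) node[below] {$0$};
\fill (8,0) circle (2pt) node[below] {$v$};
\fill (2.4,1.1) circle (2pt) node[above] {$p$};
\fill (10.4,1.1) circle (2pt) node[above] {$v+p$};
\draw[<->] (5,0.05)--(5,1.05) node[midway,right] {$n^{\xi}$};
\end{tikzpicture}
\caption{Two routes with the same mean passage time.}\label{fig}
\end{figure}

The same inequality holds for $s=h-\ell$ when $\ell$ is linear. We choose $\ell$ tangent to the time constant, so that $s\ge0$. Start from $v=Kq$, where $|q|\approx m$ and $K\approx n/m$, and add $p$ a total of $K$ times. This gives $0\le K(s(q)+s(p)-n^\chi)$. In a suitable direction we can find $p$ and $q$ with transversal separation $n^\xi$ and with $s(p)+s(q)\lesssim n^{2\xi}/m+m^\chi$. Hence $\chi\le2\xi-\beta$, and we let $\beta\uparrow1$.

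\section{Extensions}\label{sec:ext}

The proof looks only at directions near a fixed one, and it allows other curvature exponents. Let $g$ be the time constant, defined in \eqref{g}. Suppose that $u,u_\perp$ are orthogonal unit vectors, that $\ell\le g$ is linear, and that for some $\kappa\ge1$,
\begin{equation}\label{kappa}
(g-\ell)(u+tu_\perp)\le Ct^\kappa\qquad\text{for all small }t\ge0 .
\end{equation}
Assume \eqref{above} and \eqref{below}, with $\chi=\chi_a=\chi_b>0$ and $\xi_a\ge0$, only for $v$ in an open cone containing $u$. Then
\[
\chi\le\kappa\xi_a-(\kappa-1).
\]
Two changes are needed in Section~\ref{sec:end}. In its first paragraph, take $v$ and $p$ to be lattice points nearest to $nu$ and $2n^{\xi'}u_\perp$. In \eqref{cost}, use \eqref{kappa} instead of Lemma~\ref{lem:direction}, which replaces $w^2/m$ by $w^\kappa/m^{\kappa-1}$. For large $n$, every vector to which the proof applies the hypotheses then lies in the cone.

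In \cite[Section~3]{AD}, this inequality is conditional on a directional form of Alexander's theorem. No such input is needed here, although a fixed cone is larger than the set of vectors used there to define directional exponents.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Assume the hypotheses of the theorem, and write $\xi=\xi_a$. The positive constants $c,C$ may change from line to line. They, and the meaning of ``large'', depend only on $d$, $\mu$ and the chosen exponents.

\subsection{Preliminary lemmas}

Let $\chi'>\chi$ and $\xi'>\xi$. By \eqref{above},
\begin{equation}\label{moment}
\|\tau(0,v)-h(v)\|_{L^4}\le C|v|^{\chi'} .
\end{equation}
Applying \eqref{above} with slightly smaller exponents and using Markov's inequality, we also have, for every fixed $N$ as $r\to\infty$,
\begin{equation}\label{tail}
\max_{0<|v|\le3r}\Bigl[\Pp\bigl(|\tau(0,v)-h(v)|>r^{\chi'}\bigr)+\Pp\bigl(D(0,v)>r^{\xi'}/3\bigr)\Bigr]=O(r^{-N}).
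\end{equation}

The function $h$ is subadditive, so $h(x)\le C|x|$. Write $[x]$ for the coordinatewise integer part of $x\in\R^d$. We use the standard consequences of subadditivity \cite{ADH,Kesten86}: the \emph{time constant}
\begin{equation}\label{g}
g(x)=\lim_{n\to\infty}h([nx])/n
\end{equation}
exists for all $x\in\R^d$, it is a seminorm, and $g\le h$ on $\Z^d$.

\begin{lem}\label{lem:direction}
There are a unit vector $u$ and a linear function $\ell\le g$ such that
\[
(g-\ell)(mu+z)\le C|z|^2/m\qquad\text{for all }m>0\text{ and }z\perp u .
\]
\end{lem}

\begin{proof}
Let $u$ maximize $g$ on the Euclidean unit sphere. Put $\lambda=g(u)$ and $\ell(y)=\lambda\langle u,y\rangle$. Then $g\le\lambda|\cdot|$, so for each $y$, as $t\downarrow0$,
\[
\lambda\le g(u-ty)+tg(y)\le\lambda|u-ty|+tg(y)=\lambda+t\bigl(g(y)-\ell(y)\bigr)+O(t^2).
\]
Thus $\ell\le g$. Moreover, $(g-\ell)(mu+z)\le\lambda\bigl(\sqrt{m^2+|z|^2}-m\bigr)\le\lambda|z|^2/(2m)$.
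\end{proof}

Fix this $u$ and $\ell$, and define
\[
s(x)=h(x)-\ell(x),\qquad x\in\Z^d .
\]
Then $s$ is subadditive, and $s\ge0$ because $\ell\le g\le h$.

\begin{lem}\label{lem:halving}
Suppose that $\xi<\xi'<1$ and $\chi<\chi'<1$. For every $x\in\R^d$ with $|x|$ large, there is $p\in\Z^d$ such that
\[
|p-x|\le|x|^{\xi'}\qquad\text{and}\qquad s(p)\le(g-\ell)(x)+C|x|^{\chi'} .
\]
\end{lem}

\begin{proof}
Let $B(x)=\{z\in\Z^d:|z-x|\le|x|^{\xi'}\}$, and let $S(x)$ be the minimum of $s$ on $B(x)$. We claim that, for $r=|x|$ large,
\begin{equation}\label{double}
2S(x)\le S(2x)+3r^{\chi'} .
\end{equation}
Fix $\hat\xi\in(\xi,\xi')$, and take $y\in B(2x)$ with $s(y)=S(2x)$. By \eqref{tail} and a union bound over $O(r^d)$ events, there is a configuration in which geodesics exist, $D(0,y)\le r^{\hat\xi}$, and each of
\[
\tau(0,y),\qquad\tau(0,z),\qquad\tau(y-z,y)\qquad(z\in B(x))
\]
is within $r^{\chi'}$ of its mean. In this configuration, follow a geodesic from $0$ to $y$ up to its first vertex $z$ with $\langle z-y/2,y\rangle\ge0$. Then $|z-y/2|\le r^{\hat\xi}+1$. So both $z$ and $y-z$ are at distance at most
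\[
r^{\hat\xi}+1+|y/2-x|\le r^{\hat\xi}+1+2^{\xi'-1}r^{\xi'}\le r^{\xi'}
\]
from $x$; that is, both lie in $B(x)$. From $\tau(0,z)+\tau(z,y)=\tau(0,y)$ we now get $h(z)+h(y-z)\le h(y)+3r^{\chi'}$. Subtracting $\ell(z)+\ell(y-z)=\ell(y)$ proves \eqref{double}.

Applying \eqref{double} to $x,2x,\dots,2^{k-1}x$ gives
\[
S(x)\le2^{-k}S(2^kx)+\tfrac32r^{\chi'}\sum_{j\ge0}2^{-j(1-\chi')}\le2^{-k}s([2^kx])+Cr^{\chi'} .
\]
By \eqref{g}, $2^{-k}s([2^kx])\to(g-\ell)(x)$ as $k\to\infty$.
\end{proof}

\subsection{Parallelogram construction}

For $v,p\in\Z^d$, we compare two opposite sides of the parallelogram in Figure~\ref{fig} through
\[
\Delta(v,p)=\E\bigl|\tau(0,v)-\tau(p,p+v)\bigr| .
\]

\subsubsection{Lower bound on $\Delta$}

\begin{prop}\label{prop:lower}
Let $\chi''<\chi$ and $\xi'>\xi$. If $|v|$ is large and $\dist(p,\R v)\ge|v|^{\xi'}$, then
\[
\Delta(v,p)\ge|v|^{\chi''}.
\]
\end{prop}

\begin{proof}
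Write $T=\tau(0,v)$, $T'=\tau(p,p+v)$ and $\sigma^2=\Var T$. Let $T^*$ be the passage time from $0$ to $v$ in an independent environment, and put $\varepsilon=(\chi-\chi'')/10$. By \eqref{below} and \eqref{moment}, $\sigma\ge c|v|^{\chi-\varepsilon}$ and $\|T-T^*\|_{L^4}\le C|v|^{\chi+\varepsilon}$. The Paley--Zygmund inequality $\Pp(Z\ge\frac12\E Z)\ge(\E Z)^2/(4\E Z^2)$, applied to $Z=(T-T^*)^2$, yields
\[
\Pp(|T-T^*|\ge\sigma)\ge\frac{\sigma^4}{\E(T-T^*)^4}\ge c|v|^{-8\varepsilon}.
\]

Now restrict each of $T,T',T^*$ to paths whose vertices lie within $|v|^{\xi'}/3$ of the segment joining its endpoints. Each variable changes with probability at most $\rho=\Pp(D(0,v)>|v|^{\xi'}/3)$. The regions for $T$ and $T'$ are disjoint lattice translates of each other, so the restricted versions of $(T,T')$ and $(T,T^*)$ have the same law. Hence
\[
\Delta(v,p)\ge\sigma\,\Pp(|T-T'|\ge\sigma)\ge\sigma\bigl(c|v|^{-8\varepsilon}-4\rho\bigr).
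\]
By \eqref{tail}, for large $|v|$ this is at least $c|v|^{\chi-9\varepsilon}\ge|v|^{\chi''}$.
\end{proof}

\subsubsection{Upper bound on $\Delta$}

\begin{prop}\label{prop:upper}
Let $\chi'>\chi$. For all $v,p\in\Z^d$,
\[
\Delta(v,p)\le2\bigl(s(v)+s(p)-s(v+p)\bigr)+C|p|^{\chi'} .
\]
\end{prop}

\begin{proof}
The two routes take times $U=\tau(0,v)+\tau(v,v+p)$ and $V=\tau(0,p)+\tau(p,p+v)$. Both are at least $\tau(0,v+p)$, so $|U-V|\le U+V-2\tau(0,v+p)$. Therefore
\begin{align*}
\Delta(v,p)&\le\E|U-V|+\E|\tau(0,p)-\tau(v,v+p)|\\
&\le2\bigl(h(v)+h(p)-h(v+p)\bigr)+2\,\E|\tau(0,p)-h(p)| .
\end{align*}
Now use the linearity of $\ell$ and \eqref{moment}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

The triangle inequality gives $\Delta(v,p)\le2h(p)\le C|p|$. Taking $v=ne_1$ and $p=\lceil n^{\xi'}\rceil e_2$ in Proposition~\ref{prop:lower} and letting $n\to\infty$, we find $\chi''\le\xi'$ whenever $\chi''<\chi$ and $\xi'>\xi$. Thus $\chi\le\xi$. If $\xi\ge1$, then $\chi\le\xi\le2\xi-1$ and we are done.

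Otherwise $0<\chi\le\xi<1$, and we may fix
\[
0<\chi''<\chi<\chi'<1\qquad\text{and}\qquad\xi<\xi'<\beta<1 .
\]
For large $n$, set
\[
m=n^\beta,\qquad K=\lfloor n/m\rfloor,\qquad w=9n^{\xi'},
\]
so that $m^{\xi'}=o(w)$ and $w=o(m)$. Let $u_\perp$ be a unit vector orthogonal to $u$. Apply Lemma~\ref{lem:halving} at $mu+wu_\perp$ and at $mu$, and bound $g-\ell$ there by Lemma~\ref{lem:direction}. We obtain lattice points $p=mu+wu_\perp+o(w)$ and $q=mu+o(w)$ with
\begin{equation}\label{cost}
s(p)+s(q)\le C\bigl(w^2/m+m^{\chi'}\bigr).
\end{equation}

Let $v_k=Kq+kp$ for $0\le k\le K$. Uniformly in $k$, we have $|v_k|=(1+o(1))(K+k)m$, and so $n/2\le|v_k|\le3n$. The parallelogram spanned by $p$ and $q$ has area $(1+o(1))mw$, and the one spanned by $p$ and $v_k$ has $K$ times that area. Dividing by the base $|v_k|$ gives
\[
\dist(p,\R v_k)=(1+o(1))\frac{Kw}{K+k}\ge\frac w3\ge|v_k|^{\xi'} .
\]
Propositions \ref{prop:lower} and \ref{prop:upper} therefore show that, for $0\le k<K$,
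\[
(n/2)^{\chi''}\le\Delta(v_k,p)\le2\bigl(s(v_k)-s(v_{k+1})+s(p)\bigr)+Cm^{\chi'} .
\]
Average over $k$. The sum telescopes, with $s(v_0)\le Ks(q)$ and $s(v_K)\ge0$. By \eqref{cost},
\[
(n/2)^{\chi''}\le2\bigl(s(q)+s(p)\bigr)+Cm^{\chi'}\le C\bigl(n^{2\xi'-\beta}+n^{\beta\chi'}\bigr).
\]
As this holds for all large $n$, we get $\chi''\le\max\{2\xi'-\beta,\ \beta\chi'\}$. Keeping $\beta$ fixed, let $\chi',\chi''\to\chi$ and $\xi'\downarrow\xi$, so that
\[
\chi\le\max\{2\xi-\beta,\ \beta\chi\}.
\]
Since $\chi>0$, we have $\beta\chi<\chi$, and hence $\chi\le2\xi-\beta$. Letting $\beta\uparrow1$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Alexander97}
K.~S. Alexander, Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.} \textbf{25} (1997), 30--55.

\bibitem{AD}
A.~Auffinger and M.~Damron, A simplified proof of the relation between scaling exponents in first-passage percolation. \emph{Ann. Probab.} \textbf{42} (2014), 1197--1211.

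\bibitem{AD2}
A.~Auffinger and M.~Damron, The scaling relation $\chi=2\xi-1$ for directed polymers in a random environment. arXiv:1211.0992.

\bibitem{ADH}
A.~Auffinger, M.~Damron and J.~Hanson, \emph{50 Years of First-Passage Percolation}. University Lecture Series \textbf{68}, Amer. Math. Soc., 2017.

\bibitem{BSS}
R.~Basu, V.~Sidoravicius and A.~Sly, Rotationally invariant first passage percolation: Concentration and scaling relations. arXiv:2312.14143.

\bibitem{Ch}
S.~Chatterjee, The universal relation between scaling exponents in first-passage percolation. \emph{Ann. of Math. (2)} \textbf{177} (2013), 663--697.

\bibitem{Damron}
M.~Damron, Random growth models: shape and convergence rate. arXiv:1804.05716.

\bibitem{HN}
C.~D. Howard and C.~M. Newman, Geodesics and spanning trees for Euclidean first-passage percolation. \emph{Ann. Probab.} \textbf{29} (2001), 577--623.

\bibitem{Johansson}
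K.~Johansson, Transversal fluctuations for increasing subsequences on the plane. \emph{Probab. Theory Related Fields} \textbf{116} (2000), 445--456.

\bibitem{Kesten86}
H.~Kesten, Aspects of first passage percolation. In \emph{Lecture Notes in Math.} \textbf{1180}, Springer, 1986.

\bibitem{Kesten93}
H.~Kesten, On the speed of convergence in first-passage percolation. \emph{Ann. Appl. Probab.} \textbf{3} (1993), 296--338.

\bibitem{Lalley}
S.~P. Lalley, Strict convexity of the limit shape in first-passage percolation. \emph{Electron. Commun. Probab.} \textbf{8} (2003), 135--141.

\bibitem{LNP}
C.~Licea, C.~M. Newman and M.~S.~T. Piza, Superdiffusivity in first-passage percolation. \emph{Probab. Theory Related Fields} \textbf{106} (1996), 559--591.

\bibitem{NP}
C.~M. Newman and M.~S.~T. Piza, Divergence of shape fluctuations in two dimensions. \emph{Ann. Probab.} \textbf{23} (1995), 977--1005.

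\bibitem{Tessera}
R.~Tessera, Speed of convergence in first passage percolation and geodesicity of the average distance. arXiv:1410.1701.

\bibitem{Wuthrich}
M.~V. W\"uthrich, Scaling identity for crossing Brownian motion in a Poissonian potential. \emph{Probab. Theory Related Fields} \textbf{112} (1998), 299--319.

\end{thebibliography}

\end{document}
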